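\documentclass[11pt]{amsart}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uL}{\mathrm{L}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\uD}{\mathrm{D}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}

\title{Strictly ergodic models for distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

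\begin{abstract}
We study which ergodic systems have a topological model that is both distal and strictly ergodic. A system built from compact group extensions has such a model if and only if it can also be built from a rotation by homogeneous extensions with connected groups. For arbitrary systems this holds up to a profinite extension. We then prove that the set of transformations having such a model is $\Sig$-complete, already among the group extensions of a single rotation. Hence no criterion is of lower logical complexity than the definition. By contrast, every ergodic distal system has a strictly ergodic model in which almost every point is distal. Finally, we solve a problem of Edeko and Kreidler by showing that their canonical model is strictly ergodic precisely for the systems with discrete spectrum.
\end{abstract}

\maketitle

By the structure theorems of Furstenberg \cite{Fur63} and Zimmer \cite{Zim76a,Zim76b}, distality has the same description in topological dynamics and in ergodic theory: a minimal, respectively ergodic, system is distal if it is reached from a point by a transfinite tower of extensions whose fibers are homogeneous spaces $G/H$ of compact groups. Lindenstrauss \cite{Lin99} proved that every ergodic distal system has a minimal distal model, and Edeko and Kreidler \cite{EK23} made this model canonical. On the other hand, the Jewett--Krieger theorem gives every ergodic system a strictly ergodic model. It is natural to ask when one model can have both properties.

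Lindenstrauss observed that this is not always possible. The Morse system is a counterexample, see \cite[Proposition 13.5]{GW06}. He also showed that an ergodic extension of a strictly ergodic distal system by a \emph{connected} group has a strictly ergodic distal model \cite[Claim 5.5]{Lin99}. Gutman and Lian \cite{GL19} found another sufficient condition for abelian group extensions and used it to reprove the Host--Kra structure theorem. Edeko and Kreidler end their article by asking when their canonical model is strictly ergodic. We know of no earlier characterization of the systems that have a strictly ergodic distal model.

Our first result is a converse to the connectedness condition. Call a tower \emph{connected} if each step after the first is a skew product with fiber $G/H$ for a connected group $G$.

\begin{theorem*}
An ergodic system built from a point by compact group extensions has a strictly ergodic distal model if and only if it has a connected tower. An arbitrary ergodic system is a factor of a strictly ergodic distal system if and only if it is a factor of an ergodic system with a connected tower.
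\end{theorem*}

The criterion asks for \emph{some} tower. One would like to replace it by a test on the canonical Furstenberg--Zimmer tower, or on the cocycles defining the system. Our main result shows that no such test can be simple. Recall that a subset of a Polish space is $\Sig$ if it is a projection of a coanalytic set.

\begin{theorem*}
The set of ergodic transformations having a strictly ergodic distal model is $\Sig$-complete. This is witnessed by extensions of one fixed rotation by one fixed procyclic group. For every countable ordinal $\xi$, one of these extensions has strictly ergodic distal models, but none of height less than $\xi$.
\end{theorem*}

For comparison, Beleznay and Foreman proved that distality itself is a complete coanalytic property, both in topological dynamics \cite{BF95} and in ergodic theory \cite{BF96}. There the complexity comes from systems of unbounded height. Here all systems have measurable height at most two, and yet the problem lies a full level higher in the projective hierarchy.

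The mechanism is visible in the map $(x,w)\mapsto(\theta x,\lambda h(x)w)$ of the torus $\T^2$, where $\theta,\lambda\in\T$ are independent and $h$ is a suitable measurable function with $h^p=1$. Both $x$ and $w^p$ are eigenfunctions. However, in the Furstenberg tower of any strictly ergodic distal model, $x$ has to become measurable strictly earlier than $w^p$. Taking for $w^p$ a product of two eigenfunctions gives a constraint of the form ``$a$ comes before $b$ or before $c$''. Using different primes we can impose countably many such constraints independently, and their solvability in ordinals turns out to be $\Sig$-complete.

The obstruction disappears completely if one gives up distality on a null set. The canonical model, on the other hand, is strictly ergodic only in the obvious case.

\begin{theorem*}
An ergodic system is distal if and only if it has a strictly ergodic model in which almost every point is distal. The canonical model of an ergodic distal system is strictly ergodic if and only if the system has discrete spectrum.
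\end{theorem*}

\textbf{Organization of the article.} Sections 1 and 2 treat finite extensions in topological dynamics and in ergodic theory. In Section 3 we combine them to characterize the existence of strictly ergodic distal models, see Theorem \ref{thm:char}, and show that this property does not pass to factors, see Example \ref{ex:factor}. Section 4 contains the main result, Theorem \ref{thm:complete}. The two assertions of the last theorem above are proved in Section 5, see Theorems \ref{thm:ae} and \ref{thm:canonical}.

\textbf{Preliminaries and notation.} Probability spaces are standard and ordinals are countable. Compact spaces and groups are metrizable, with the exception of the canonical model in Section 5. This is no restriction, since every model has a metrizable factor which is still a model. We write $\T$ for the unit circle, $C_p\subset\T$ for the group of $p$-th roots of unity, and $G^0$ for the identity component of a compact group $G$.

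A \emph{topological system} $(K;\varphi)$ is a compact space with a homeomorphism. A point $x$ is \emph{distal} if $\inf_{n\in\Z}d(\varphi^nx,\varphi^ny)>0$ for all $y\neq x$, and the system is distal if all its points are. A distal system is a disjoint union of minimal sets. A system is \emph{strictly ergodic} if it is minimal and has only one invariant probability measure. Equivalently, it has only one invariant probability measure and this measure is fully supported.

A \emph{measure-preserving system} $(X;T)$ is a probability space with an invertible measure-preserving map, and $Tf:=f\circ T$. A \emph{model} is an isomorphic system given by a topological system with a fully supported invariant measure. We identify factors with invariant sub-$\sigma$-algebras modulo null sets and write $Y\subset X$, $Y\vee Z$ and $Y\cap Z$ accordingly. The conditional expectation onto $Y$ is $\E_Y$.

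A \emph{cocycle} on a system $Y$ is a measurable map $\rho\colon Y\to G$ into a compact group. We put $\rho^{(n)}(y):=\rho(T^{n-1}y)\cdots\rho(y)$. The cocycles $(g\circ T)\rho g^{-1}$ with $g\colon Y\to G$ measurable are \emph{cohomologous} to $\rho$. For a closed subgroup $H$, the \emph{skew product} $Y\times_\rho G/H$ is the map $(y,z)\mapsto(Ty,\rho(y)z)$ with the product measure. It is a \emph{group extension} of $Y$ if $H$ is trivial, and $\rho$ is \emph{ergodic} if $Y\times_\rho G$ is. Extensions isomorphic to skew products have \emph{relative discrete spectrum}. We use the following standard facts from the theory of Mackey, Zimmer and Furstenberg, see \cite{Zim76a}, \cite{Fur77} and \cite[Chapters 3, 6 and 9]{Gla03}. In them, $Y\subset X$ are ergodic systems and $\nu$ is the measure of $Y$.

\begin{enumerate}
\item[(M1)] Every cocycle $\rho\colon Y\to G$ is cohomologous to an ergodic cocycle $\rho'$ into a closed subgroup $G_\rho$, its \emph{Mackey group}. The ergodic measures over $\nu$ for the map $(y,z)\mapsto(Ty,\rho'(y)z)$ on $Y\times G/H$ are the products of $\nu$ with the invariant measures of the $G_\rho$-orbits. In particular, if $Y\times_\rho G/H$ is ergodic, then $G_\rho$ is transitive on $G/H$ and the product measure is the only invariant measure over $\nu$.
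\item[(M2)] If $Y\subset X$ has relative discrete spectrum, then $X=Y\times_\rho G/H$ with $\rho$ ergodic and $G$ acting faithfully on $G/H$. This \emph{reduced representation} is unique up to isomorphism of $(G,H)$ and cohomology of $\rho$. The factors between $Y$ and $X$ are the systems $Y\times_\rho G/H'$ for closed subgroups $H'\supset H$. For $H'\subset H''$, the system $Y\times_\rho G/H'$ is a group extension of $Y\times_\rho G/H''$ exactly if $H'$ is normal in $H''$. Moreover, an extension of ergodic systems is a group extension exactly if the smaller system is the fixed factor of a compact group of automorphisms of the larger one.
\item[(M3)] There is a largest factor $\uD(X|Y)\subset X$ with relative discrete spectrum over $Y$. A function $f\in\uL^\infty(X)$ is orthogonal to $\uL^2(\uD(X|Y))$ if and only if
\begin{equation}\label{eq:wm}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\bigl\|\E_Y(T^nf\cdot\overline f)\bigr\|_2^2=0.
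\end{equation}
If $Y\subset W\subset X$, then $\uD(W|Y)=W\cap\uD(X|Y)$, and $\E_W$ maps $\uL^2(\uD(X|Y))$ into $\uL^2(\uD(W|Y))$. If $Y'$ is an ergodic extension of $Y$ and the relative product $\uD(X|Y)\times_YY'$ is ergodic, then so is $X\times_YY'$.
\end{enumerate}

For descriptive set theory we refer to \cite{Kec95}.

\section{Finite extensions in topological dynamics}

We first recall the structure of minimal distal systems, see \cite{Fur63} and \cite[Chapter V]{dV93}. An extension $K\to L$ of minimal systems is \emph{isometric} if for every $\varepsilon>0$ there is $\delta>0$ such that $\delta$-close points in a common fiber stay $\varepsilon$-close at all times. In this case there are a minimal system $P$, a free action of a compact group $G$ on $P$ by automorphisms, and a closed subgroup $H$ such that
\begin{equation}\label{eq:bundle}
K=P/H,\qquad L=P/G,
\end{equation}
and $G$ acts faithfully on $G/H$. A Borel section of $P\to L$ identifies $K$ with a skew product on $L\times G/H$.

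The \emph{Furstenberg tower} $(K_\eta)_{\eta\le\eta_0}$ of a minimal distal system $K$ starts with the one-point system $K_0$. The system $K_{\eta+1}$ is the largest factor of $K$ that is isometric over $K_\eta$, and at limit ordinals one takes projective limits. The least $\eta_0$ with $K_{\eta_0}=K$ is the \emph{height} of $K$.

\begin{definition}
An extension $Q\to K$ of topological systems is a \emph{finite covering} if it is a covering map with a constant finite number of sheets.
\end{definition}

If $K$ is minimal and distal, then $Q$ is distal and each of its minimal subsets meets every fiber. Hence $Q$ is a finite disjoint union of minimal finite coverings of $K$.

Part (i) of the next theorem goes back to McMahon and Wu \cite{MW76}. We include the short proof, since its ingredients are needed for part (ii).

\begin{theorem}\label{thm:top}
Let $(K;\varphi)$ be a minimal distal system.
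\begin{enumerate}[(i)]
\item For every $\eta\ge1$ the fibers of $K\to K_\eta$ and of $K_{\eta+1}\to K_\eta$ are connected.
\item If $K$ is strictly ergodic, there is a strictly ergodic distal system $\tilde K$, a projective limit of a sequence of finite coverings of $K$, such that each step $\tilde K_{\eta+1}\to\tilde K_\eta$ with $\eta\ge1$ has the form \eqref{eq:bundle} with $G$ connected.
\end{enumerate}
\end{theorem}

The proof uses the following lemma. Its last part is a relative form of a theorem of Sacker and Sell \cite{SS74}.

\begin{lemma}\label{lem:cover}
Let $(K;\varphi)$ be a topological system.
\begin{enumerate}[(i)]
\item Up to isomorphism, $K$ has only countably many finite coverings.
\item If $K$ is the projective limit of a sequence of factors, then every finite covering of $K$ is the pullback of a finite covering of one of these factors.
\item If $\pi\colon Q\to K$ is a minimal finite covering and $K\to L$ is isometric, then $Q\to L$ is isometric.
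\end{enumerate}
\end{lemma}

\begin{proof}
Finite coverings of $(K;\varphi)$ correspond to finite-sheeted covering spaces of the mapping torus $S$ of $\varphi$, and this correspondence respects pullbacks. Fix such a covering space. By compactness, for every finite cover of $S$ by sufficiently small open sets it is described by constant transition permutations on the overlaps. Taking the open sets from a countable base proves (i). In (ii), $S$ is the projective limit of the mapping tori $S_n$ of the factors, so we can take the open sets to be preimages of open subsets of one $S_n$. As $S\to S_n$ is onto, the two covers have the same pattern of intersections. The same permutations therefore define the required covering of $S_n$.

For (iii) choose $r>0$ such that distinct points in a fiber of $\pi$ have distance greater than $r$. Let $\varepsilon\in(0,r)$ be so small that $d(x,y)\le\varepsilon$ implies $d(\varphi^{\pm1}x,\varphi^{\pm1}y)\le r$ in $Q$. By compactness there is $\delta>0$ such that $d(x,y)\le r$ and $d(\pi x,\pi y)\le\delta$ together imply $d(x,y)\le\varepsilon$. If $x,y\in Q$ lie over the same point of $L$ and are sufficiently close, then $d(\pi\varphi^nx,\pi\varphi^ny)\le\delta$ for all $n\in\Z$. Induction on $|n|$ now gives $d(\varphi^nx,\varphi^ny)\le\varepsilon$ for all $n$.
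\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
(i) Let $\eta\ge1$. We claim that every finite covering $Q\to K_\eta$ through which $K\to K_\eta$ factors has one sheet. If $\eta=\gamma+1$, then $Q\to K_\gamma$ is isometric by Lemma \ref{lem:cover}(iii), and the claim follows from the maximality of $K_{\gamma+1}$. If $\eta$ is a limit ordinal, then $Q$ is the pullback of a finite covering of $K_{\gamma+1}$ for some $\gamma<\eta$. That covering is a factor of $Q$, so the first case applies.

Now write $K_{\eta+1}=P/H$ as in \eqref{eq:bundle}. If $G/H$ were disconnected, then $G^0H\ne G$, and $H$ would lie in a proper open subgroup $H'$ because $G/G^0$ is profinite. Then $P/H'$ would contradict the claim. So $K_{\eta+1}\to K_\eta$ has connected fibers. For surjections of compact spaces this property is preserved by compositions and projective limits, and (i) follows.

(ii) We first show that every minimal finite covering $Q$ of $K$ is strictly ergodic. If $Q$ has $n$ sheets, every invariant probability measure on $Q$ is bounded by $n$ times the uniform lift of the measure of $K$. Since distinct ergodic measures are mutually singular, $Q$ has at most $n$ of them. Suppose it has more than one. The first term of the Furstenberg tower of $Q$ that is not uniquely ergodic is then of the form $Q_{\gamma+1}$ with $\gamma\ge1$. By (i) it is a skew product over $Q_\gamma$ with connected fiber $G/H$. By (M1) its ergodic measures correspond to the points of the connected compact space $G_\rho\backslash G/H$, so there are infinitely many. They lift to distinct ergodic measures on $Q$, a contradiction.

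By Lemma \ref{lem:cover}(i) and a diagonal enumeration, there is a sequence $K=K^{(0)}\leftarrow K^{(1)}\leftarrow\cdots$ of minimal finite coverings such that every minimal finite covering of any $K^{(n)}$ is a factor over $K^{(n)}$ of some $K^{(m)}$. At each stage one takes a minimal subset of the pullback of the next covering on the list. The projective limit $\tilde K$ is strictly ergodic and distal.

Every minimal finite covering of $\tilde K$ has one sheet. Indeed, by Lemma \ref{lem:cover}(ii) it is the pullback of a finite covering $Q$ of some $K^{(n)}$, which is minimal. The factor map $\tilde K\to Q$ provides an equivariant continuous section of the pullback, and this section is onto by minimality.

Finally, let $\eta\ge1$, write $\tilde K_{\eta+1}=P/H$ as in \eqref{eq:bundle}, and let $N\subset G$ be an open normal subgroup. A minimal subset of the pullback of $P/N\to\tilde K_\eta$ to $\tilde K$ has one sheet. It is thus the graph of a factor map $\tilde K\to P/N$ over $\tilde K_\eta$. This map sends the connected fibers of $\tilde K\to\tilde K_\eta$ onto copies of $G/N$, so $N=G$. Hence $G$ is connected.
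\end{proof}

\section{Finite extensions in ergodic theory}

We now translate connectedness into a property of measurable factors. An extension $Y\subset Y'$ of ergodic systems is \emph{finite} if its conditional measures have finite support. By ergodicity they are then uniform on a constant number of points, and $Y'$ is a skew product with finite fiber. If $Y\subset Y'$ is finite and $W\supset Y$ is another factor of the same ergodic system, then $W\subset W\vee Y'$ is finite. An ergodic extension generated by an increasing sequence of finite extensions is \emph{profinite}.

\begin{definition}
Let $X$ be ergodic. A factor $Y$ is \emph{closed} in $X$ if $X$ contains no finite extension of $Y$ other than $Y$.

A \emph{tower} of $X$ is an increasing family $(X_\eta)_{\eta\le\eta_0}$ of factors such that $X_0$ is trivial, $X_{\eta_0}=X$, each $X_\eta\subset X_{\eta+1}$ has relative discrete spectrum, and $X_\eta=\bigvee_{\gamma<\eta}X_\gamma$ at limit ordinals. The system is \emph{distal} if it has a tower. A tower is called
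\begin{enumerate}[(i)]
\item a \emph{group tower} if all its steps are group extensions,
\item \emph{closed} if $X_\eta$ is closed in $X$ for every $\eta\ge1$,
\item \emph{connected} if for $1\le\eta<\eta_0$ one has $X_{\eta+1}\cong X_\eta\times_\rho G/H$ over $X_\eta$ with a connected compact group $G$. The cocycle $\rho$ need not be ergodic.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:closed}
Let $(K;\varphi)$ be strictly ergodic and distal with invariant measure $\mu$. The factors $Y_\eta$ of $(K,\mu)$ given by the Furstenberg tower of $K$ form a closed tower.
\end{proposition}

\begin{proof}
By unique ergodicity, the measure on $K_{\eta+1}\cong K_\eta\times G/H$ is the product measure. So the $Y_\eta$ form a tower. By (M1), $G/H$ is also the fiber of the reduced representation of $Y_\eta\subset Y_{\eta+1}$. For $\eta\ge1$ it is connected by Theorem \ref{thm:top}(i), and (M2) shows that $Y_\eta$ is closed in $Y_{\eta+1}$.

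Now let $\eta\ge1$, let $Y'$ be a finite extension of $Y_\eta$ in $(K,\mu)$, and let $\gamma\ge\eta$ be least with $Y'\subset Y_\gamma$. Suppose that $\gamma>\eta$. If $\gamma=\beta+1$, then $Y'\vee Y_\beta$ is a finite extension of $Y_\beta$ in $Y_{\beta+1}$, so $Y'\subset Y_\beta$, a contradiction. Let $\gamma$ be a limit ordinal. The $\sigma$-algebra $Y'$ is generated by $Y_\eta$ and a finite partition. For $\eta\le\beta<\gamma$ let $n_\beta\ge2$ be the fiber size of $Y_\beta\subset Y'\vee Y_\beta$. For each cell $A$ of the partition, $\E_{Y_\beta}1_A$ takes only the values $0$ and $1/n_\beta$. This contradicts the martingale convergence $\E_{Y_\beta}1_A\to1_A$.
\end{proof}

Connected fibers do not in general come from connected groups. We show next that they do in the presence of a group tower.

\begin{remark}\label{rem:base}
Group extensions are stable under enlarging the base. Let $W'=W\times_\rho G$ and $V\supset W$ be factors of an ergodic system, and let $g\colon W'\to G$ be the second coordinate. Apply (M1) to the joint distribution of $V$ and $g$, and conjugate the Mackey group if necessary. This gives a closed subgroup $G'\subset G$ and a decomposition
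\[
g=s\cdot g',
\]
where $s$ is $V$-measurable, and $g'$ is Haar distributed on $G'$ and independent of $V$. In particular, $V\vee W'$ is a $G'$-extension of $V$.
\end{remark}

\begin{proposition}\label{prop:connected}
Let $X$ be an ergodic system with a group tower and let $Y$ be closed in $X$. Then $\uD(X|Y)$ is an extension of $Y$ by a connected compact group.
\end{proposition}

\begin{proof}
Let $(W_\alpha)_{\alpha\le\alpha_0}$ be a group tower and put $V_\alpha:=Y\vee W_\alpha$ and $D_\alpha:=\uD(V_\alpha|Y)$. By Remark \ref{rem:base}, $V_\alpha$ is the fixed factor of a compact group of automorphisms of $V_{\alpha+1}$. This group acts trivially on $Y$, so it preserves $D_{\alpha+1}$. Its fixed factor there is $D_{\alpha+1}\cap V_\alpha=D_\alpha$. Thus $D_\alpha\subset D_{\alpha+1}$ is a group extension. At limit ordinals $D_\alpha=\bigvee_{\beta<\alpha}D_\beta$ by (M3) and martingale convergence.

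Let $\uD(X|Y)=Y\times_\rho G/H$ be the reduced representation and write $D_\alpha=Y\times_\rho G/H_\alpha$. Then $H_0=G$, $H_{\alpha_0}=H$, each $H_{\alpha+1}$ is normal in $H_\alpha$, and $H_\alpha=\bigcap_{\beta<\alpha}H_\beta$ at limit ordinals. Since $Y$ is closed, $H$ lies in no proper open subgroup. Therefore $G=G^0H$.

We show by induction that every $H_\alpha$ is normal in $G$. Only the successor step needs an argument. If $H_\alpha$ is normal, then $G^0$ acts by conjugation on its irreducible characters. These are orthonormal and $G^0$ is connected, so each of them is fixed. The closed normal subgroup $H_{\alpha+1}$ of $H_\alpha$ is an intersection of kernels of irreducible representations and is hence normalized by $G^0$. It is also normalized by its subgroup $H$, and thus by $G$.

It follows that $H$ is normal in $G$. By faithfulness $H$ is trivial, and so $G=G^0$.
\end{proof}

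\begin{proposition}\label{prop:indep}
Let $X$ and $Y$ be factors of an ergodic system $\hat X$. Assume that $X$ has a group tower and that $Y$ is closed in $\hat X$. Then $Z:=X\cap Y$ is closed in $X$, and $\E_Yf=\E_Zf$ for all $f\in\uL^2(X)$.
\end{proposition}

\begin{proof}
If $Z'\subset X$ is finite over $Z$, then $Z'\vee Y$ is finite over $Y$. So $Z'\subset Y$, and $Z$ is closed in $X$. Proposition \ref{prop:connected} gives $\uD(X|Z)=Z\times_\rho G$. Write its second coordinate as $g=sg'$ according to Remark \ref{rem:base} with $V=Y$. The coset $gG'=sG'$ is measurable with respect to both $X$ and $Y$, hence with respect to $Z$. But $g$ is Haar distributed and independent of $Z$, which forces $G'=G$. Thus $g$ is independent of $Y$. Consequently $\uD(X|Z)\times_ZY$ is a factor of $\hat X$, and $X\times_ZY$ is ergodic by (M3).

Let $(W_\alpha)$ be a group tower of $X$ and $V_\alpha:=Z\vee W_\alpha$. We show by induction that $V_\alpha$ and $Y$ are relatively independent over $Z$, which proves the claim. The initial and limit steps are clear. For the successor step write $V_{\alpha+1}=V_\alpha\times_\sigma G_\alpha$ using Remark \ref{rem:base}. By the induction hypothesis,
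\[
(V_\alpha\vee Y)\times_\sigma G_\alpha\cong V_{\alpha+1}\times_ZY.
\]
This is a factor of $X\times_ZY$ and hence ergodic. By (M1), the joint distribution in $\hat X$ of $V_\alpha\vee Y$ and the $G_\alpha$-coordinate is therefore the product measure, as required.
\end{proof}

We also need finite extensions of rotations that do not have discrete spectrum. Their existence is classical (cf.\ \cite{JP72}).

\begin{lemma}\label{lem:wild}
Let $R$ be the rotation of $\T$ by an element $\theta$ of infinite order and let $p$ be a prime. There is a measurable $h\colon\T\to C_p$ such that the unitary operator $f\mapsto h\cdot(f\circ R)$ on $\uL^2(\T)$ has no eigenvectors. In particular,
\begin{equation}\label{eq:wild}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Bigl|\int_\T h^{(n)}\Bigr|^2=0.
\end{equation}
\end{lemma}

\begin{proof}
The measurable maps $\T\to C_p$ form a path-connected Polish group $\mathcal G$ under convergence in measure. The analytic subgroup $\mathcal B:=\{(g\circ R)/g\mid g\in\mathcal G\}$ is proper, since $e^{2\pi i/p}$ is not an eigenvalue of $R$. So $\mathcal B$ is not open, and by Pettis' theorem it is meager. Hence it has uncountable index.

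Suppose that $h\in\mathcal G$ and $h\cdot(f\circ R)=cf$ with $f\ne0$. Then $|f|$ is constant and $f^p$ is an eigenfunction of $R$. After scaling, $f(x)^p=x^k$ and $c^p=\theta^k$ for some $k\in\Z$. If $h_1$ and $h_2$ lead to the same pair $(k,c)$ with eigenvectors $f_1$ and $f_2$, then $g:=f_2/f_1\in\mathcal G$ and $h_1/h_2=(g\circ R)/g$. There are only countably many pairs $(k,c)$, so some $h$ admits no eigenvector. Wiener's lemma for the vector $1$ gives \eqref{eq:wild}.
\end{proof}

\section{Strictly ergodic distal models}

We can now state the characterization. Its last part applies to all ergodic iterated skew products with compact groups as fibers, of any countable height.

\begin{theorem}\label{thm:char}
For an ergodic system $(X;T)$ consider the following assertions.
\begin{enumerate}[(a)]
\item $X$ has a connected tower.
\item $X$ has a strictly ergodic distal model.
\item $X$ is a measurable factor of a strictly ergodic distal system.
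\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies \textup{(c)}. If \textup{(b)} holds, then some profinite extension of $X$ satisfies \textup{(a)}. Hence \textup{(c)} holds if and only if $X$ is a factor of an ergodic system satisfying \textup{(a)}.

If $X$ has a group tower, then \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent.
\end{theorem}

The implication from (a) to (b) is a transfinite iteration of Lindenstrauss' argument. It rests on the following result, see \cite[Theorem 3.1]{Lin99}.

\begin{theorem}[Lindenstrauss]\label{thm:lin}
Let $(K;\varphi)$ be a topological system with a fully supported ergodic measure and let $G$ be a connected compact metrizable group. Every cocycle $K\to G$ is cohomologous to a continuous one.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let $(X_\eta)$ be a connected tower. We construct compatible strictly ergodic distal models $K_\eta$ of $X_\eta$. The system $X_1$ has discrete spectrum and is modeled by a minimal rotation. At limit ordinals we take projective limits. If $\eta\ge1$ and $K_\eta$ is given, Theorem \ref{thm:lin} yields $X_{\eta+1}\cong K_\eta\times_\rho G/H$ with $\rho$ continuous. This topological system is distal. By (M1) its only invariant probability measure is the fully supported product measure. So (a) implies (b), and trivially (b) implies (c).

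If $K$ is a strictly ergodic distal model of $X$, the system $\tilde K$ of Theorem \ref{thm:top}(ii) defines a profinite extension of $X$. Its Furstenberg tower gives a connected tower.

Finally, assume that $X$ has a group tower and satisfies (c). By Proposition \ref{prop:closed}, $X$ is a factor of an ergodic system with a closed tower $(Y_\eta)$. Put $X_\eta:=X\cap Y_\eta$. Then
\begin{equation}\label{eq:commute}
\E_{Y_\eta}f=\E_{X_\eta}f\qquad\text{for all }f\in\uL^2(X).
\end{equation}
This is trivial for $\eta=0$ and is Proposition \ref{prop:indep} for $\eta\ge1$. Martingale convergence now gives $X_\eta=\bigvee_{\gamma<\eta}X_\gamma$ at limit ordinals.

Let $f\in\uL^\infty(X_{\eta+1})$ be orthogonal to $\uL^2(\uD(X_{\eta+1}|X_\eta))$. Then $f$ satisfies \eqref{eq:wm} over $X_\eta$, and by \eqref{eq:commute} also over $Y_\eta$. As $f$ is $Y_{\eta+1}$-measurable, $f=0$. Thus $X_{\eta+1}\subset\uD(X|X_\eta)$, and the $X_\eta$ form a tower. For $\eta\ge1$ the factor $X_\eta$ is closed in $X$, so $\uD(X|X_\eta)=X_\eta\times_\rho G$ with $G$ connected by Proposition \ref{prop:connected}. By (M2), $X_{\eta+1}=X_\eta\times_\rho G/H$ for a closed subgroup $H$. This proves (a).
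\end{proof}

The assumption of a group tower cannot be dropped. In fact, having a strictly ergodic distal model is not inherited by factors.

\begin{example}\label{ex:factor}
Let $Y$ be an irrational rotation $R$ of $\T$ and take $h\colon Y\to\{\pm1\}$ from Lemma \ref{lem:wild}. Let $\rho$ be an ergodic cocycle into the group $S^3$ of unit quaternions (see \cite{Zim77} for its existence). Put $\kappa:=1$ where $h=1$ and $\kappa:=\mathbf j$ where $h=-1$. The Mackey group of $(\rho,\kappa)$ in $S^3\times\langle\mathbf j\rangle$ projects onto both factors. Its commutator subgroup is then $S^3\times\{1\}$, so it is the whole group. Hence
\[
(y,z)\mapsto(Ry,\rho(y)z\kappa(y)^{-1})
\]
is ergodic on $Y\times S^3$. Since $S^3\times S^3$ is connected, this system has a strictly ergodic distal model. The map $z\mapsto z\mathbf iz^{-1}$ defines a factor $X=Y\times S^2$ with the ergodic cocycle $h\cdot\operatorname{Ad}\rho$ into $\mathrm O(3)$.

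Suppose that $X$ has a strictly ergodic distal model $K$, and let $(Y_\eta)$ be the closed tower of Proposition \ref{prop:closed}. By (M2), the factors between $Y$ and $X$ are $Y$, $Y\times\R P^2$ and $X$, and only the first is a group extension of $Y$. So $Y$ is the Kronecker factor of $X$ and contains $Y_1$. Since $Y$ is finite over each of its nontrivial factors, $Y_1=Y$. Since $Y\times\R P^2$ is not closed, $Y_2=X$.

Write $K_2=P/H$ as in \eqref{eq:bundle}. By the uniqueness in (M2), $G/H$ is the sphere $S^2$, on which the Mackey group acts as $\mathrm O(3)$. Let $G_+\subset G$ be the subgroup preserving the orientation. Then $P/G_+$ is a minimal double covering of the rotation $K_1$, hence a rotation by Lemma \ref{lem:cover}(iii). But it is measurably isomorphic to $Y\times_h\{\pm1\}$, which does not have discrete spectrum. So $X$ has no strictly ergodic distal model.
\end{example}

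\section{The complexity of the model problem}

Let $\mathrm{Erg}$ be the Polish space of invertible ergodic transformations of the unit interval with Lebesgue measure, equipped with the weak topology. A $\Sig$ subset of a Polish space is \emph{$\Sig$-complete} if every $\Sig$ subset of $2^\N$ is its preimage under a continuous map.

\begin{theorem}\label{thm:complete}
The set of all $T\in\mathrm{Erg}$ having a strictly ergodic distal model is $\Sig$-complete. The reductions can be chosen with values in the extensions of one fixed rotation by one fixed procyclic group.
\end{theorem}

We reduce the following combinatorial problem to the existence of a model. Its finite version is known in scheduling under the name of AND/OR precedence constraints, see \cite{MSS04}. Fix a countably infinite set $V$, put $I:=V^3$, and write $i=(a_i,b_i,c_i)$ for $i\in I$.

\begin{definition}
A \emph{solution} of a set $C\subset I$ is a map $\ell$ from $V$ to the countable ordinals such that
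\[
\ell(a)<\max\{\ell(b),\ell(c)\}\qquad\text{for all }(a,b,c)\in C.
\]
We call $C$ \emph{solvable} if it has a solution.
\end{definition}

To turn $C$ into a transformation we attach a prime to each possible constraint. This device is familiar from the theory of torsion-free abelian groups, see, e.g., \cite{Hjo02}. Choose once and for all
\begin{itemize}
\item multiplicatively independent elements $\theta_v\in\T$ for $v\in V$,
\item distinct odd primes $p_i$ and elements $\lambda_i\in\T$ with $\lambda_i^{p_i}=\theta_{b_i}\theta_{c_i}$ for $i\in I$,
\item functions $h_i\colon\T\to C_{p_i}$ given by Lemma \ref{lem:wild} for the rotation by $\theta_{a_i}$.
\end{itemize}
Consider the compact abelian group
\[
M:=\bigl\{(x,w)\in\T^V\times\T^I\bigm| w_i^{p_i}=x_{b_i}x_{c_i}\text{ for all }i\in I\bigr\}
\]
with its Haar measure. For $C\subset I$ define $T_C\colon M\to M$ by
\[
x_v\mapsto\theta_vx_v,\qquad
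w_i\mapsto\begin{cases}\lambda_ih_i(x_{a_i})w_i&\text{if }i\in C,\\ \lambda_iw_i&\text{if }i\notin C.\end{cases}
\]
This is an extension of the ergodic rotation $R$ of $\T^V$ by the procyclic group $F:=\prod_{i\in I}C_{p_i}$. For each character $\chi$ of $M$, the function $\chi\circ T_C$ depends only on the intersection of $C$ with a finite set. Hence $C\mapsto T_C$ is continuous on $2^I$.

\begin{lemma}\label{lem:ergodic}
For every $C\subset I$ the transformation $T_C$ is ergodic.
\end{lemma}

\begin{proof}
The space of $T_C$-invariant functions in $\uL^2(M)$ decomposes according to the characters of $F$. An invariant function belonging to a single character has constant modulus, because $R$ is ergodic. The characters that occur therefore form a subgroup of $\bigoplus_i\Z/p_i\Z$, and we have to show that it is trivial. Otherwise it contains the $i$-th summand for some $i$, since the primes are distinct. Then $g(x)w_i$ is invariant for some measurable $g\colon\T^V\to\T$.

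If $i\notin C$, this makes $\lambda_i$ an eigenvalue of $R$. Then $\theta_{b_i}\theta_{c_i}$ is a $p_i$-th power in the free abelian group generated by the $\theta_v$, which is false as $p_i$ is odd. If $i\in C$, then $\langle g,g\circ R^n\rangle=\lambda_i^n\int h_i^{(n)}$. By \eqref{eq:wild}, $g$ has a continuous spectral measure. This is impossible since $R$ has discrete spectrum.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:coding}
The system $(M;T_C)$ has a strictly ergodic distal model if and only if $C$ is solvable. If it has such a model of height $\eta_0$, then $C$ has a solution with all values less than $\eta_0$.
\end{proposition}

\begin{proof}
Assume that there is a model of height $\eta_0$, and let $(Y_\eta)_{\eta\le\eta_0}$ be the closed tower of Proposition \ref{prop:closed}. Eigenvalues of an ergodic system are simple, so the conditional expectation of an eigenfunction onto a factor is either zero or the function itself. By martingale convergence, the first ordinal at which $x_v$ becomes measurable is thus a successor. We denote it by $\ell(v)+1$ and claim that $\ell$ solves $C$.

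Suppose that $i=(a,b,c)\in C$ and $\eta:=\ell(a)\ge\max\{\ell(b),\ell(c)\}$. Then the functions
\[
w_i^{p_i}=x_bx_c\qquad\text{and}\qquad T_Cw_i\cdot\overline{w_i}=\lambda_ih_i(x_a)
\]
are $Y_{\eta+1}$-measurable. So $w_i$ generates a finite extension of $Y_{\eta+1}$. Since this factor is closed, $w_i$ is $Y_{\eta+1}$-measurable.

Next, no power $x_a^k$ with $k\ne0$ is $Y_\eta$-measurable. This is clear for $\eta=0$. For $\eta\ge1$ it holds because otherwise $x_a$ would generate a proper finite extension of the closed factor $Y_\eta$. Hence $\E_{Y_\eta}x_a^k=0$ for all $k\neq0$, which means that $x_a$ is independent of $Y_\eta$. It follows that
\[
\E_{Y_\eta}(T_C^nw_i\cdot\overline{w_i})=\lambda_i^n\,\E_{Y_\eta}\bigl(h_i^{(n)}(x_a)\bigr)=\lambda_i^n\int_\T h_i^{(n)}.
\]
By \eqref{eq:wild} and (M3), $w_i$ is orthogonal to $\uL^2(Y_{\eta+1})$. This contradiction shows that $\ell$ is a solution.

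Conversely, let $\ell$ be a solution of $C$. We construct a connected tower. Let $(e_v)_{v\in V}$ be the standard basis of $\bigoplus_V\Q$ and put $d_i:=(e_{b_i}+e_{c_i})/p_i$. Consider a finite sum
\begin{equation}\label{eq:normal}
\sum_vm_ve_v+\sum_ik_id_i,\qquad m_v\in\Z,\quad k_i\in\{0,\dots,p_i-1\}.
\end{equation}
Since the $p_i$ are distinct odd primes, we have the following observation.
\begin{itemize}
\item[($*$)] If $k_i\ne0$, then the coordinates of \eqref{eq:normal} at $b_i$ and at $c_i$ have denominators divisible by $p_i$. In particular they are nonzero.
\end{itemize}
The dual group of $M$ is generated by the $x_v$ and $w_i$, subject to the relations defining $M$. By ($*$), the assignment $x_v\mapsto e_v$, $w_i\mapsto d_i$ identifies it with the group $\Lambda$ of all sums \eqref{eq:normal}.

Put $V_\eta:=\{v\mid\ell(v)<\eta\}$ and let $\Lambda_\eta$ be the group of elements of $\Lambda$ supported in $V_\eta$. Let $M_\eta$ be the quotient of $M$ dual to $\Lambda_\eta$. By ($*$), $\Lambda_\eta$ is generated by the $e_v$ with $v\in V_\eta$ and the $d_i$ with $b_i,c_i\in V_\eta$. Since $\ell$ is a solution,
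\begin{equation}\label{eq:earlier}
i\in C\ \text{ and }\ b_i,c_i\in V_{\eta+1}\quad\Longrightarrow\quad a_i\in V_\eta.
\end{equation}
Hence every $M_\eta$ is a factor of $(M;T_C)$. The factor $M_0$ is trivial, $M_\eta=M$ for large $\eta$, and $\Lambda_\eta=\bigcup_{\gamma<\eta}\Lambda_\gamma$ at limit ordinals.

The kernel $G_\eta$ of $M_{\eta+1}\to M_\eta$ is dual to the torsion-free group $\Lambda_{\eta+1}/\Lambda_\eta$ and is therefore connected. By \eqref{eq:earlier}, $T_C$ multiplies a point of $M_{\eta+1}$ by an element that depends only on its image in $M_\eta$. Thus $T_C$ commutes with the translations by $G_\eta$, and $M_{\eta+1}$ is a $G_\eta$-extension of $M_\eta$. So $(M_\eta)$ is a connected tower, and Theorem \ref{thm:char} provides the model.
\end{proof}

It remains to determine the complexity of solvability.

\begin{lemma}\label{lem:hard}
For every $\Sig$ set $A\subset2^\N$ there is a continuous map $2^\N\to2^I$, $u\mapsto C(u)$, such that $u\in A$ if and only if $C(u)$ is solvable.
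\end{lemma}

\begin{proof}
The set $A$ is the projection of a coanalytic subset of $2^\N\times2^\N$. So there is a tree $S$ on $2\times2\times\N$ such that $u\in A$ if and only if, for some $z\in2^\N$, the tree
\[
S(u,z):=\{t\in\N^{<\N}\mid(u|_{|t|},z|_{|t|},t)\in S\}
\]
has no infinite branch. We identify $V$ with the disjoint union of a symbol $\star$, the words $s\in2^{<\N}$, and the pairs $(s,t)\in2^{<\N}\times\N^{<\N}$ with $|s|=|t|$. A triple $(a,b,b)$ expresses the inequality $\ell(a)<\ell(b)$. Let $C(u)$ consist of the constraints
\begin{enumerate}[(i)]
\item $\ell(\star)<\ell(\emptyset)$, where $\emptyset$ is the empty word,
\item $\ell(s)<\max\{\ell(s0),\ell(s1)\}$ for all words $s$,
\item $\ell(s)<\ell(s,t)$ for all pairs $(s,t)$,
\item $\ell(sj,tk)<\max\{\ell(s,t),\ell(\star)\}$ for all pairs $(s,t)$ and all $j\in\{0,1\}$, $k\in\N$ with $(u|_{|s|+1},sj,tk)\in S$.
\end{enumerate}
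Whether a given triple lies in $C(u)$ depends on finitely many digits of $u$, so the map is continuous.

Let $\ell$ be a solution of $C(u)$. By (i) and (ii) there is $z\in2^\N$ with $\ell(z|_n)>\ell(\star)$ for all $n$. By (iii), also $\ell(z|_n,t)>\ell(\star)$ for all $t\in\N^n$. If $y$ were an infinite branch of $S(u,z)$, then by (iv) the ordinals $\ell(z|_n,y|_n)$ would decrease strictly. Hence $u\in A$.

Conversely, suppose that $S(u,z)$ has no infinite branch. Let $r$ be its rank function, so that $r(tk)<r(t)$ whenever $tk\in S(u,z)$, and put $r:=0$ outside this tree. Set $\ell(\star):=\omega$ and
\begin{align*}
\ell(s)&:=\omega+1+|s|,&\ell(s,t)&:=\omega\cdot2+r(t)&&\text{if $s$ is an initial segment of $z$},\\
\ell(s)&:=|s|,&\ell(s,t)&:=|s|+1&&\text{otherwise}.
\end{align*}
Then (i)--(iii) hold. In (iv), if $sj$ is an initial segment of $z$, then $\ell(sj,tk)<\ell(s,t)$. Otherwise $\ell(sj,tk)$ is finite and thus less than $\ell(\star)$.
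\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Identify the measure space $M$ with the unit interval. By Lemma \ref{lem:ergodic}, Proposition \ref{prop:coding} and Lemma \ref{lem:hard}, the map $u\mapsto T_{C(u)}$ is a continuous reduction of a given $\Sig$ set to the set in question.

For the upper bound let $\Omega$ be the Hilbert cube. A uniquely ergodic distal system is minimal. Therefore $T\in\mathrm{Erg}$ has a strictly ergodic distal model if and only if there are a measurable map $f\colon[0,1]\to\Omega$ and a nonempty compact set $K\subset\Omega^\Z$ such that
\begin{enumerate}[(i)]
\item the functions $g\circ f$ with $g\in\uC(\Omega)$ are dense in $\uL^2([0,1])$,
\item $K$ is shift invariant and contains $(f(T^nx))_{n\in\Z}$ for almost every $x$,
\item the shift on $K$ is distal and has at most one invariant probability measure.
\end{enumerate}
The pairs $(f,K)$ form a Polish space under convergence in measure and the Hausdorff metric. Conditions (i) and (ii) are Borel in $(T,f,K)$. Condition (iii) applies universal quantifiers over pairs of points and pairs of measures to Borel conditions, so it is coanalytic. Hence the set is $\Sig$.
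\end{proof}

\begin{corollary}\label{cor:height}
For every countable ordinal $\xi$ there is an ergodic $F$-extension of $R$ which has a strictly ergodic distal model, but none of height less than $\xi$.
\end{corollary}

\begin{proof}
We may assume that $\xi$ is infinite. Choose a well-ordering $\prec$ of $V$ of type $\xi$ and put $C:=\{(a,b,b)\mid a\prec b\}$. The solutions of $C$ are the strictly increasing maps from $(V,\prec)$ to the countable ordinals. Now apply Proposition \ref{prop:coding}.
\end{proof}

\begin{remark}
A $\Sig$-complete set is neither analytic nor coanalytic, and its complement is not $\Sig$. So the existence of a strictly ergodic distal model cannot be expressed by the solvability or unsolvability of countably many cohomological equations, nor by the well-foundedness of a tree assigned to the system in a Borel way. Note also that every $T_C$ has a \emph{minimal} distal model of height at most two. To see this, apply Theorem \ref{thm:lin} to the group $\T^I\supset F$ and pass to the support of the transported measure. The large heights in Corollary \ref{cor:height} are thus caused by unique ergodicity.
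\end{remark}

\section{Almost everywhere distal models and canonical models}

We now show that there is a Jewett--Krieger theorem for all distal systems once distality is required only almost everywhere.

\begin{theorem}\label{thm:ae}
An ergodic system $(X;T)$ is distal if and only if it has a strictly ergodic model in which almost every point is distal.
\end{theorem}

Call a map on a topological system with an invariant measure \emph{regular} if it is locally constant on an open set of full measure. The following substitute for Theorem \ref{thm:lin} needs no connectedness.

\begin{lemma}\label{lem:regular}
Let $(K;\varphi)$ be strictly ergodic with measure $\mu$ and let $G$ be a compact group. Every cocycle $\rho\colon K\to G$ is cohomologous to a regular one.
\end{lemma}

\begin{proof}
We may assume that $K$ is infinite, so that $\mu$ has no atoms. For a nonempty open set $U$, the entrance time $n(x):=\min\{n\ge0\mid\varphi^nx\in U\}$ is bounded by minimality. For cocycles $\tau$ and $\sigma$ put
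\[
g_{U,\tau,\sigma}(x):=\sigma^{(n(x))}(x)^{-1}\,\tau^{(n(x))}(x).
\]
This function $g$ satisfies $g(\varphi x)\tau(x)g(x)^{-1}=\sigma(x)$ for $x\notin U$. For fixed $U$ and $\tau$, it tends to the identity in measure as $\sigma$ tends to $\tau$ in measure.

Choose nonempty open sets $K=U_0\supset U_1\supset\cdots$ with null boundaries and $\mu(U_k)\to0$, and a bi-invariant metric $d$ on $G$. Start with $\rho_0:=\rho$, and suppose that $\rho_k$ agrees outside $U_k$ with a regular map $\sigma_k$. Regular maps are dense for convergence in measure. So there is a regular $\sigma_{k+1}$ that equals $\sigma_k$ outside $U_k$ and is so close to $\rho_k$ that $g_{k+1}:=g_{U_{k+1},\rho_k,\sigma_{k+1}}$ satisfies $\int d(g_{k+1},1)\,\mathrm d\mu\le2^{-k}$. The cocycle $\rho_{k+1}:=(g_{k+1}\circ\varphi)\rho_kg_{k+1}^{-1}$ then agrees with $\sigma_{k+1}$ outside $U_{k+1}$.

The products $g_k\cdots g_1$ converge almost everywhere to a map $g$. For every $k$, the cocycle $(g\circ\varphi)\rho g^{-1}$ equals $\sigma_k$ almost everywhere outside $U_k$. It therefore has a regular representative.
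\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Let $(X_\eta)$ be a tower of $X$. We construct compatible strictly ergodic models in which almost every point is distal, starting from a point. At a limit ordinal we take the projective limit. A point of the limit is distal if its countably many coordinates are.

Let $(K;\varphi)$ be the model of $X_\eta$. By Lemma \ref{lem:regular}, $X_{\eta+1}\cong K\times_\sigma G/H$, where $\sigma$ is continuous on an open set $O$ of full measure. Put $O_\infty:=\bigcap_{n\in\Z}\varphi^nO$ and
\[
K':=\overline{\{(x,(\sigma(\varphi^nx))_{n\in\Z})\mid x\in O_\infty\}}\subset K\times G^\Z,
\]
equipped with the product of $\varphi$ and the shift. The projection $K'\to K$ has one-point fibers over $O_\infty$. So $K'$ is uniquely ergodic and measurably isomorphic to $K$. Every nonempty open subset of $K'$ contains all points lying over some nonempty relatively open subset of $O_\infty$. Hence the measure on $K'$ is fully supported.

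On $K'$ the cocycle $\sigma$ is given by a coordinate and is thus continuous. By (M1), $K'':=K'\times_\sigma G/H$ is a strictly ergodic model of $X_{\eta+1}$. Let $z\in K''$ lie over a distal point in $O_\infty$, and let $z'$ be proximal to $z$. Then $z$ and $z'$ have the same image in $K$, hence in $K'$. Since $K''\to K'$ is isometric, $z=z'$. So almost every point of $K''$ is distal.

For the converse we may assume that the measure has no atoms. Let $A_n$ be the ball of radius $1/n$ around a fixed point of the space. The sets $A_n$ decrease and have positive measures tending to zero. Two distal points that visit every $A_n$ simultaneously at some time are equal. Thus $(A_n)$ is a separating sieve in the sense of Parry \cite{Par68}. By Zimmer's theorem \cite[Theorem 8.7]{Zim76b}, an ergodic system with a separating sieve is distal.
\end{proof}

We finish with the problem posed at the end of \cite{EK23}. Let $X$ be an ergodic distal system. Its Furstenberg--Zimmer tower is given by $X_{\eta+1}=\uD(X|X_\eta)$ and ends at the first $\eta_0$ with $X_{\eta_0}=X$. Let $A_0$ be the constants, let $A_{\eta+1}$ be the unital $\mathrm C^*$-algebra generated by all closed, invariant, finitely generated, projective $A_\eta$-submodules of $\uL^\infty(X_{\eta+1})$, and take closures of unions at limit ordinals. The \emph{canonical model} of $X$ is the Gelfand space of $A_{\eta_0}$.

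\begin{theorem}\label{thm:canonical}
The canonical model of an ergodic distal system $(X;T)$ is strictly ergodic if and only if $X$ has discrete spectrum.
\end{theorem}

The reason is that the second step of the construction always contains a skew product of the kind discovered by Furstenberg in \cite{Fur61}.

\begin{lemma}\label{lem:discont}
For every minimal rotation $\varphi$ of an infinite compact abelian group $K$ there is a measurable $u\colon K\to\T$ such that $(u\circ\varphi)/u$ has a continuous representative and $u$ does not.
\end{lemma}

\begin{proof}
The eigenvalues form an infinite subgroup of $\T$. So there are distinct nontrivial characters $\chi_k$ with $\|\chi_k\circ\varphi-\chi_k\|_\infty\le2^{-k}$. Put $g:=\operatorname{Re}\sum_{k\ge1}\chi_k/k\in\uL^2(K)$. Then $g\circ\varphi-g$ is continuous. The Fourier coefficients of $g$ are nonnegative and not summable, so $g$ is not essentially bounded.

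Suppose that $u_t:=e^{itg}$ has a continuous representative for every $t\in\R$. The homomorphism $t\mapsto u_t$ is continuous into $\uL^2(K)$, hence Borel into the Polish group $\uC(K,\T)$, and hence continuous into that group, see \cite[Theorems 15.1 and 9.10]{Kec95}. Choose $\delta>0$ with $\|u_t-1\|_\infty\le1$ for $0\le t\le\delta$. Using this for rational $t$ gives $\delta|g|\le\pi/3$ almost everywhere, a contradiction. So some $u_t$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
The algebra $A_1$ is generated by the eigenfunctions, so $A_1=\uC(K)$ for a minimal rotation $(K;\varphi)$. If $X$ has discrete spectrum, this is the canonical model, and it is strictly ergodic.

Otherwise $\eta_0\ge2$. Then $K$ is infinite, because an ergodic extension of a finite system with relative discrete spectrum has discrete spectrum. Take $u$ from Lemma \ref{lem:discont}. The module $A_1u\subset\uL^\infty(X_2)$ is closed, invariant and free of rank one, so $u\in A_2$. The Gelfand space of the algebra generated by $A_1$ and $u$ is the support $S\subset K\times\T$ of the graph measure of $u$. It carries the skew product with the continuous cocycle $(u\circ\varphi)/u$.

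If the canonical model were strictly ergodic, so would be its factor $S$. Let $(x,z),(x,z')\in S$. The rotation of the second coordinate by $z'/z$ maps $S$ onto a minimal set meeting $S$, hence onto $S$. By unique ergodicity it preserves the graph measure, so $z=z'$. Thus $S$ is the graph of a continuous function equal to $u$ almost everywhere, contrary to the choice of $u$.
\end{proof}

\begin{remark}
For systems without a group tower, Theorem \ref{thm:char} describes the existence of a strictly ergodic distal model only up to a profinite extension. We do not have an exact structural criterion in that generality. Example \ref{ex:factor} shows that such a criterion has to take into account how the components of the structure groups act on the fibers, and Theorem \ref{thm:complete} shows that it cannot be simpler than $\Sig$.
\end{remark}

\end{document}
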